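\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\kA}{\mathcal{A}}
\newcommand{\kF}{\mathcal{F}}
\newcommand{\kG}{\mathcal{G}}
\newcommand{\kU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lf}{\lfloor}
\newcommand{\rf}{\rfloor}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}

\title[Sparse random reinforcement]{Sparse random reinforcement lowers the critical point of the contact process and of percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Contact process; random environment; strict inequality; brochette percolation.}
\subjclass[2020]{60K35; 60K37; 82B43.}

\begin{document}
\maketitle

\begin{abstract}
We let an arbitrarily sparse i.i.d.\ set of sites of $\Z^d$, $d\ge2$, recover slightly more slowly than the others, and prove that this strictly lowers the critical value of the contact process. We also prove that reinforcing a sparse random set of columns strictly lowers the critical point of bond percolation on $\Z^{d+1}$. This extends the brochette theorem of Duminil-Copin, Hil\'ario, Kozma and Sidoravicius from the plane to all dimensions.
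\end{abstract}

\section{Introduction}

We consider the contact process on $\Z^d$, $d\ge2$, in a random environment with two kinds of sites.

The environment is built as follows. Fix $\rho,\delta\in(0,1)$ and \emph{mark} each site independently with probability $\rho$. Set $\delta_x=\delta$ if $x$ is marked and $\delta_x=1$ otherwise. The marks do not change with time.

Given the marks and $\lambda>0$, the set $\xi_t$ of infected sites evolves by
\begin{align*}
\xi_t\to\xi_t\setminus\{x\}&\quad\text{at rate }\delta_x,\\
\xi_t\to\xi_t\cup\{x\}&\quad\text{at rate }\lambda\,|\{y\in\xi_t:y\sim x\}|.
\end{align*}
Let $\lambda_c(\rho,\delta)$ be the infimum of the rates $\lambda$ for which the process started from the origin survives with positive probability, averaged over the marks. Let $\lambda_c$ be the critical value without marks. By monotonicity $\lambda_c(\rho,\delta)\le\lambda_c$, and our question is whether this inequality is strict when $\rho$ and $1-\delta$ are small.

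Contact processes in such environments go back to Bramson, Durrett and Schonmann \cite{BDS}. For conditions ensuring extinction see \cite{K}, and for the growth when all local rates are supercritical see \cite{GaM}.

The usual tool for strict inequalities is the local modification of Aizenman and Grimmett \cite{AG}. Two things prevent its direct use here. First, there are arbitrarily large regions without marks, and they persist for all time. Secondly, infection paths are oriented, so a pivotal path may have no time for a detour. We refer to \cite{LUV} for strict inequalities in oriented models.

The first difficulty is already present in \emph{brochette percolation}. In this model on $\Z^d\times\Z$, the vertical edges above marked sites are open with probability $p$, and all other edges with probability $q$. Write $p_c$ for the critical point of $\Z^{d+1}$. For $d=1$, Duminil-Copin, Hil\'ario, Kozma and Sidoravicius \cite{DHKS} proved that if $p>p_c$, then percolation occurs for some $q<p_c$. A version for slabs is in \cite{CSS}; for other work on sparse reinforcements and on oriented models see \cite{BSSS,KSV,LV}. The proof in \cite{DHKS} uses planar near-critical estimates, in particular a power law bound on the correlation length at $p_c+\eps$. The bound of \cite{DKT} for general dimension, $\exp(C\eps^{-2})$, is too large for that argument.

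To our knowledge, both of the following statements were open.

\begin{theo}\label{main}
Let $d\ge2$. For all $\rho,\delta\in(0,1)$, we have $\lambda_c(\rho,\delta)<\lambda_c$.
\end{theo}

\begin{theo}\label{broch}
Let $d\ge2$, $\rho\in(0,1)$ and $p>p_c$. There exists $q<p_c$ such that brochette percolation on $\Z^{d+1}$ has an infinite open cluster almost surely.
\end{theo}

Let us describe the proof of Theorem \ref{main}. Its two steps resemble those used by Can \cite{C} for random geometric graphs: extract a \emph{key subgraph} from a supercritical percolation of good boxes, and then run a block comparison on it.

In the first step, a box of side $N$ is good if it has no unmarked cube of side $\ell\asymp(\log N)^{1/d}$. On good boxes, the marks are worth a translation invariant enhancement of strength $N^{-o(1)}$. This is where we need $d\ge2$. The enhancement, which we call a \emph{bridge}, transmits the infection with a delay, and the delay leaves time for a detour.

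In the second step, we show that bridges of this strength make the process supercritical already at scale $N$. In \cite{C} the infection is stored in cliques which relight each other. Here their role is played by \emph{tokens}, which are configurations that are very likely to persist.

Several ingredients come from elsewhere. Comparing with a slightly supercritical homogeneous model, on a scale where the gaps are small, is the strategy of \cite{DHKS}. Steering and sprinkling are from \cite{BG,GM}. Lemma \ref{arm} adapts the argument of Duminil-Copin and Tassion \cite{DT}.

Section 2 contains preliminary lemmas, including a bound on the critical extinction time. In Section 3 we construct the key subgraph, and in Section 4 we study the process with bridges. Theorem \ref{main} is proved in Section 5. The last section contains the proof of Theorem \ref{broch} and remarks on other environments.

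Distances are taken in the supremum norm. We write $\Lambda_m=\{\|x\|\le m\}$ and $\partial\Lambda_m=\{\|x\|=m\}$. The positive constants $c,C$ may change from line to line and depend only on $d$ and $\delta$ (on $d$ and $p$ in Section 6). In dimension $D$, a \emph{facet} of $\Lambda_n$ is one of the $\nu=D2^D$ images of $\{n\}\times[0,n]^{D-1}$ under the symmetries of the cube. By Harris' inequality, if a union of $\nu$ increasing events has probability at least $1-\alpha^\nu$, then one of them has probability at least $1-\alpha$. We call this the square-root trick.

\section{Preliminaries}

\subsection{A regular scale and a steering rule}

\begin{lem}\label{reg}
Let $\eta>0$ and $\pi:\{1,\dots,N\}\to(0,1]$ satisfy $\pi(N)\ge N^{-\eta/2}$. Then there is $n\in[\sqrt N,N]$ such that
\[
\pi(n)\ge n^{-\eta}\qquad\text{and}\qquad \pi(m)\le(n/m)^\eta\,\pi(n)\quad\text{for }1\le m\le n.
\]
\end{lem}
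\begin{proof}
Let $n$ maximize $m^\eta\pi(m)$. The maximum is at least $N^{\eta/2}$ and at most $n^\eta$.
\end{proof}

\begin{lem}\label{steer}
Suppose that a point of $\Z^D$ moves as follows: we choose a facet $Q$ of $\Lambda_n$, and the point is shifted by an arbitrary vector within distance $n/2D$ of $Q$. Then any point of $\Lambda_{30n}$ can be brought into $\Lambda_{3n}$ in at most $60D$ moves.
\end{lem}
\begin{proof}
Let $y$ be the current point, and suppose that $|y_i|>3n$. Choose the facet orthogonal to the $i$-th axis whose signs are all opposite to those of $y$. Then $\sum_j(|y_j|-2n)_+$ decreases by at least $n/2$. Initially this sum is at most $28Dn$.
\end{proof}

We identify $\Z^2$ with the plane of the first two coordinates. For $z\in\Z^2$, we define the \emph{block} $B_z=20nz+\Lambda_{5n}$ and its enlargement $B_z^+=20nz+\Lambda_{200Dn}$. Until Section 6, $D=d$.

\subsection{Bridges and tokens}
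We use the graphical construction, with recovery marks at rate $1$ and arrows at rate $\lambda\in[\lambda_c/2,\lambda_c]$, see \cite{L}. Let $\eps\in[0,1]$ and $g\in(0,1]$. For each pair $(x,y)$ with $y=x$ or $y\sim x$, we add a Poisson process of rate $\eps$. A point of this process at time $t$ is a \emph{bridge}, which carries the infection from $(x,t)$ to $(y,t+g)$. The process \emph{restricted to} a set $V$ uses only arrows and bridges with both ends in $V$.

A \emph{seed} is a finite subset of $\Z^d\times[0,g]$. The state at time $t$ is the seed formed by the infected sites and the ends of the bridges that the infection is crossing, with $t$ as the origin of time. This gives a strong Markov process for the filtration $(\kF_t)$ in which bridges are revealed when they start. It is monotone and invariant under the symmetries of $\Z^d$.

A \emph{trial} in a finite set $V$ consists of a stopping time $\sigma$ and an event $F\subset\{\sigma<\infty\}$, its failure. We require that $F$ be determined by $\kF_\sigma$ and the Poisson points in $V$ after time $\sigma$.

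\begin{lem}\label{trial}
Consider $k$ trials $(\sigma_j,F_j)$ in disjoint deterministic sets, with $\pp(F_j\mid\kF_{\sigma_j})\le\alpha$. Then $\pp(F_1\cap\dots\cap F_k)\le\alpha^k$.
\end{lem}
\begin{proof}
Let $M_j(t)=\pp(F_j\mid\kF_t)/\pp(F_j\mid\kF_{\sigma_j})$ for $t\ge\sigma_j$. Set $M_j(t)=1$ before $\sigma_j$, or if the denominator vanishes. These are martingales of a Poisson filtration, and no two of them jump together. So their product is a nonnegative local martingale starting from $1$. On $\bigcap F_j$, its limit is at least $\alpha^{-k}$.
\end{proof}

Let $\alpha_0=\alpha_0(d)$ be the constant of the next lemma. A \emph{token system at scale $n$} is a nonempty translation invariant family of seeds, called tokens, each lying within distance $2n$ of a distinguished centre, with the following property.
\begin{itemize}
\item[(T)] Start from a token centred in $B_z$ and restrict the process to $B_z^+$. With probability at least $1-\alpha_0$, it contains, at suitable stopping times, a token centred in each of the four neighbouring blocks.
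\end{itemize}

\begin{lem}\label{block}
Suppose that $\alpha_0$ is small enough and that there is a token system at scale $n$. Let $\kG\subset\Z^d$ be a random set, independent of the graphical construction. Assume that the events $\{B_z^+\subset\kG\}$ have probability at least $1-\alpha_0$, and are independent for sites $z$ at mutual distances at least $30d$. Then with positive probability, $B_0^+\subset\kG$ and the process restricted to $\kG$, started from a token centred in $B_0$, infects infinitely many sites.
\end{lem}
\begin{proof}
The block $B_0$ is reached at time $0$. When $B_z$ is first reached, we start the trial (T) from the token just obtained, provided that $B_z^+\subset\kG$. The tokens it produces reach the neighbouring blocks. Call $z$ bad if $B_z^+\not\subset\kG$, or if its trial is started and fails.

If finitely many blocks are reached, the outer ones form a $*$-connected set of bad sites which surrounds or contains $0$. There are at most $C^k$ such sets of size $k$, and each has $ck$ sites at mutual distances at least $30d$. Conditioning on $\kG$ and using Lemma \ref{trial}, these sites are all bad with probability at most $(2\alpha_0)^{ck}$. For small $\alpha_0$, we have $\sum_{k\ge1}C^k(2\alpha_0)^{ck}<1$.
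\end{proof}

\subsection{Extinction time at the critical point}
Let $\tau(m)$ be the mean extinction time of the ordinary contact process with rate $\lambda_c$ in $\Lambda_m$, started from full occupancy. We need two known facts. The critical process on $\Z^d$ dies out \cite{BG}. Moreover, extinction in $\Lambda_m$ occurs before time $t$ with probability at most $t/\tau(m)$ \cite[Lemma 4.5]{MMVY}.

\begin{lem}\label{life}
For all large $N$, we have $\tau(N)\le\exp((\log N)^4)$.
\end{lem}
\begin{proof}
Suppose not. We show that boxes then relight each other, as the cliques of \cite{C} do. Looking at dyadic scales, we find $n\le N$ with
\[
\tau(2n)\ge\exp((\log N)^3/3)\,\tau(n).
\]
Let $f(t)$ be the probability that the process started from a site $x^*$ survives in $\Lambda_{2n}$ until time $t$. By additivity, we can choose $x^*$ with $f(\tau(2n)/2)\ge N^{-d-1}$.

Put $t_1=\tau(n)(\log N)^2$. The unrestricted process started from $0$ survives until $t_1$ with probability at least $N^{-d-1}$. It survives in $\Lambda_n$ until $t_1$ with probability at most $e^{-c(\log N)^2}$. Hence some $v\in\partial\Lambda_n$ is reached inside $\Lambda_n$ before $t_1$ with probability at least $N^{-C}$. By symmetry, every facet contains such a point.

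Put $R=\exp((\log N)^{3/2})$. The times $R^jt_1$, for $j\le(\log N)^{3/2}/4$, are below $\tau(2n)/2$. So one of them, say $t$, satisfies
\[
f(Rt)\ge(1-o(1))f(t)\qquad\text{and}\qquad f(t)\ge N^{-d-1}.
\]
Call token a subset of a translate of $\Lambda_{2n}$ which survives in this translate for a time $Rt/2$ with probability at least $1-\alpha_0/2$. By Markov's inequality, the process started from $x^*$ is a token at time $t$ with probability at least $N^{-d-2}$.

Now start from a token centred in $B_z$, and let $z'\sim z$. From any infected site, we can make at most $60d$ moves as in Lemma \ref{steer}, and then grow a token centred in $B_{z'}$. This takes a time at most $Ct$ and succeeds with probability at least $N^{-C}$. If the first token survives for a time $Rt/2$, we can make $cR\gg N^C$ consecutive attempts. Thus (T) holds. By Lemma \ref{block} with $\kG=\Z^d$, the critical process survives, which is a contradiction.
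\end{proof}

\section{The key subgraph}

Partition $\Z^d$ into the cubes $\ell x+[0,\ell)^d$, $x\in\Z^d$. The \emph{key subgraph} $\kG_\ell$ is the union of the cubes that contain a marked site.

\begin{lem}\label{key}
Suppose that $\ell^d\ge(d+1)\rho^{-1}\log N$ and $\ell\le n\le N$. Then $\pp(B_z^+\subset\kG_\ell)\ge1-C/N$. Moreover, these events are independent for sites $z$ at mutual distances at least $30d$.
\end{lem}
\begin{proof}
A cube has no mark with probability at most $N^{-d-1}$, and $B_z^+$ meets at most $CN^d$ cubes. Distant blocks meet different cubes.
\end{proof}

On $\kG_\ell$, the marks are more useful than the bridges.

\begin{lem}\label{comp}
There is $C_1=C_1(d,\delta)$ such that the following holds for any set of marks and any $\eps\le(g/2\ell)^{C_1\ell}$. Suppose that the process with bridges, restricted to $\kG_\ell$ and started from $0$, infects infinitely many sites with positive probability. Then the process with marks and without bridges, with the same $\lambda$, survives with positive probability.
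\end{lem}
\begin{proof}
Let $V\ni0$ be a finite union of cubes of $\kG_\ell$. Let $E$ be the event that the process restricted to $V$ sends the infection along an arrow to $\kG_\ell\setminus V$. Under $\pp_s$, $0\le s\le1$, bridges have rate $(1-s)\eps$ and marked sites recover at rate $1-s(1-\delta)$. By assumption, $\pp_0(E)$ is bounded below uniformly in $V$. So it suffices to prove that $\pp_s(E)$ is nondecreasing.

Russo's formula for Poisson processes gives
\begin{equation}\label{russo}
\frac{d}{ds}\pp_s(E)=(1-\delta)\sum_{z\text{ marked}}I_z-\eps\sum_{x,y}I_{x,y}.
\end{equation}
Here $I_z$ is the integral over $t$ of the probability that a recovery mark added at $(z,t)$ destroys $E$. Similarly, $I_{x,y}$ is the integral of the probability that a bridge added from $(x,t)$ to $(y,t+g)$ creates $E$.

Fix $x,y$, and a marked site $z$ in the cube of $x$. Take a walk $x=w_0,\dots,w_k=y$ in $V$ which visits $z$, with $k\le C\ell$, and let $W$ be its range. Divide $[t,t+g]$ into $3k+2$ equal slots. Let $\kA$ be the event that the Poisson points with an end in $W\times[t,t+g]$ are exactly the following.
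\begin{itemize}
\item In the first slot, there is one recovery mark at each site of $W\setminus\{x\}$.
\item Then for $i=1,\dots,k$, there is an empty slot, a slot with one arrow from $w_{i-1}$ to $w_i$, and a slot with one recovery mark at $w_{i-1}$.
\item The last slot is empty.
\end{itemize}
We have $\pp_s(\kA)\ge(g/2\ell)^{C\ell}$. On $\kA$, the only way through $W\times[t,t+g]$ leads from $(x,t)$ to $(y,t+g)$, and it stays at $z$ during a whole empty slot.

Suppose that the added bridge creates $E$, and resample the Poisson points with an end in $W\times[t,t+g]$. This affects neither the path from the origin to $(x,t)$ nor the path from $(y,t+g)$ onwards. So if $\kA$ occurs, then $E$ occurs. A recovery mark added at $z$ during the empty slot then destroys $E$, since all remaining paths existed before the resampling. Therefore $I_{x,y}\le(g/2\ell)^{-C\ell}I_z$. Each $z$ serves at most $C\ell^d$ pairs, so \eqref{russo} is nonnegative for large $C_1$.
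\end{proof}

\section{Contact process with bridges}

There are no marks in this section. We denote by $\pi(m)$ the probability that the process with bridges, started from $0$, hits $\partial\Lambda_m$.

\subsection{Bridges help the critical process}

\begin{lem}\label{arm}
Let $N$ be large, $J=\lceil(\log N)^5\rceil$, $g=1/5J^2$ and $\lambda=\lambda_c$. Then $\pi(N)\ge\eps J^{-d-8}$ for all $\eps\in[0,1]$.
\end{lem}
\begin{proof}
Let $K\subset\Z^d\times\R$ be a closed set which contains $\{\|x\|\ge N\}\times\R$ and does not meet $\{0\}\times[0,1]$. Let $\zeta$ be the critical process without bridges, killed on $K$, in which the origin is kept infected during $[0,1]$. Call $(x,t)$ \emph{loose} if $K$ meets $\{z\}\times[t+2g,t+2]$ for some $z$ equal or adjacent to $x$. We claim that, uniformly in $K$,
\begin{equation}\label{phi}
\Phi(K):=\sum_x\int_0^\infty\pp(x\in\zeta_t)\,1\big((x,t)\text{ is loose}\big)\,dt\ \ge\ cJ^{-d-5}.
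\end{equation}
For $y\in\Z^d$ and $t\in\{1/J,2/J,\dots\}$, define
\begin{align*}
u(y,t)&=\pp\big(y\in\zeta_s\text{ for all }s\in[t-1/J,t]\big),\\
h(y,t)&=\pp\big(\text{a path from $(y,t)$ with at most $J$ jumps meets $K$ by time $t+1$}\big).
\end{align*}
The claim follows from the two estimates
\begin{gather}
\sum_{y,t}u(y,t)h(y,t)\ge\frac1{4J},\label{e1}\\
\Phi_{y,t}(K)\ge cJ^{-3}u(y,t)h(y,t),\label{e2}
\end{gather}
where $\Phi_{y,t}$ is the part of $\Phi$ coming from $(y+\Lambda_J)\times[t-2,t+2]$. Indeed, a point belongs to at most $CJ^{d+1}$ of these sets.

We first prove \eqref{e1}. Let $\chi=\int_0^T\E|\xi_t|\,dt$ for the ordinary critical process started from $0$. Then $\chi\to\infty$ as $T\to\infty$. Otherwise $\E|\xi_t|<1$ for some $t$, which is an open condition in $\lambda$ and implies extinction.

Take an infection path from $(0,1)$, extended by $\{0\}\times[0,1]$, which first meets $K$ at a time $s$. There are two cases.
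\begin{itemize}
\item[(a)] It makes more than $J/4$ jumps in $[s-1,s]$.
\item[(b)] It makes at most $J/4$ jumps there. It then stays at one site $y$ during some interval $[t-1/J,t]\subset[s-1,s)$ of the grid.
\end{itemize}
In case (b), we bound what follows by all the descendants of $(y,t)$. The number of sites they infect in unit time is dominated by a Yule process, so it has an exponential tail. By the Markov property at times $t$ and $t+1$, their contribution to $\chi$ is at most
\[
u(y,t)\big(Jh(y,t)+Ce^{-cJ}\big)(1+\chi).
\]
In case (a), we restart in the same way from the position $(y,k)$ of the path at time $k=\lf s-1\rf$. The contribution is at most $Ce^{-cJ}\pp(y\in\zeta_k)(1+\chi)$.

The sum of $\pp(y\in\zeta_t)$ over the grid is at most $CJN^d\tau(N)$. By Lemma \ref{life}, this is negligible compared with $e^{cJ}$. Adding the paths which avoid $K$, we get
\[
\chi\le CN^d\tau(N)+\Big(J\sum_{y,t}u(y,t)h(y,t)+\frac14\Big)(1+\chi).
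\]
As $\chi$ is unbounded, \eqref{e1} follows.

We now prove \eqref{e2}. We may assume that $u(y,t)>0$, so that $K$ does not meet $\{y\}\times[t-1/J,t]$. If $K$ meets $\{y\}\times[t,t+1]$, then all points of $\{y\}\times[t-1/J,t-2g]$ are loose, and we are done.

Otherwise, consider a path as in the definition of $h$, stopped when it meets $K$. It visits sites $z_0=y,\dots,z_j$, with $j\le J$, and arrives at $z_i$ at time $a_i$. Set
\[
\theta_i=\inf\{\theta\ge0:\ K\text{ meets }\{z_i\}\times[a_i-\theta,t+1]\}.
\]
Then $\theta_0\ge1/J$ and $\theta_j=0$. Since $J^{-2}=5g$, there is $i\ge1$ with
\[
\theta_i+5g\le\min(1/J,\theta_0,\dots,\theta_{i-1}).
\]
Take $\theta\in g\Z\cap[\theta_i+3g,\theta_i+4g)$, and shift the path backwards in time by $\theta$. The shifted path avoids $K$ until time $t'=a_i-\theta$. Moreover, $\{z_{i-1}\}\times[t',t'+g]$ avoids $K$, and its points are loose because $K$ meets $\{z_i\}\times[t'+3g,t+1]$.

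There are at most $5J$ values of $\theta$, and the graphical construction is invariant under time shifts. So for some $\theta\le1/J$, the killed process started from $(y,t-\theta)$ reaches the bottom of such a segment with probability at least $h(y,t)/5J$. It then stays there for a time $g$ with probability at least $1/2$. Since $\pp(y\in\zeta_{t-\theta})\ge u(y,t)$, we obtain \eqref{e2}, and hence \eqref{phi}.

We return to the process $\xi$ with bridges. Let $E$ be the event that it hits $\partial\Lambda_N$. Let $K$ be the closure of the set of points connected to $\{\|x\|\ge N\}\times\R$. This set is explored backwards in time, so given $K$, the arrows and recovery marks outside $K$ are still Poisson. Moreover, $K$ meets $\{0\}\times[0,1]$ with probability at most $e\pi(N)$. When it does not, $E$ fails, and the origin has no recovery mark in $[0,1]$ with probability $e^{-1}$. Thus \eqref{phi} gives
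\begin{equation}\label{e3}
\sum_x\int_0^\infty\pp\big(E^c,\ x\in\xi_t,\ (x,t)\text{ is loose}\big)\,dt\ge cJ^{-d-5}\big(1-e\pi(N)\big).
\end{equation}

Suppose that the event in \eqref{e3} occurs, with $z$ as in the definition of a loose point. If $\|z\|\ge N$, a bridge added from $(x,t)$ to $(z,t+g)$ creates $E$. If not, let $t'$ be the last time in $[t+2g,t+2]$ at which $K$ meets the line of $z$. It is a stopping time for the reversed filtration, so we may resample the Poisson points with an end in $\{z\}\times(t,t')$. With probability at least $cg$, the only such point is then a recovery mark in $(t,t+g)$. In that case $E$ still fails, $x$ is still infected at time $t$, and $(z,t+g)\in K$. So again the added bridge creates $E$. By Russo's formula,
\[
\frac{\partial}{\partial\eps}\pi(N)\ge cJ^{-d-7}\big(1-e\pi(N)\big),
\]
and the lemma follows by integration.
\end{proof}

\subsection{Construction of tokens}

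\begin{lem}\label{tok}
There is $\eta=\eta(d)>0$ such that the following holds for large $N$ and all $\lambda,\eps,g$. If $\pi(N)\ge N^{-\eta/2}$, then there is a token system at some scale $n\in[\sqrt N,N]$. Moreover, the process started from $0$ and restricted to $\Lambda_n$ produces a token centred at $0$ with positive probability.
\end{lem}
\begin{proof}
We choose in turn a small $\alpha$, a large $M$ and a small $\eta\le1/200$, all depending only on $d$. Let $n$ be given by Lemma \ref{reg}. For $k\ge-1$, put
\[
N_k=M^{2^k},\qquad r_k=\lf n/N_k\rf,\qquad q_k=N_k^{-1/100},
\]
and let $k^*$ be the first index with $r_{k^*}=0$. With $\pi(0)=1$, we have
\begin{equation}\label{slow}
\pi(r_k)\le(2N_k)^\eta\,\pi(n)\qquad\text{for }0\le k\le k^*.
\end{equation}
Let $S_k$ be the state of the process when it first hits $\partial\Lambda_{r_k}$, and $S_k=\varnothing$ if it never does. Thus $S_{k^*}$ is the single site $0$.

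For a facet $Q$ of $\Lambda_n$, a \emph{token of type $Q$} centred at $0$ is a seed in $\Lambda_{r_0}$ from which the process restricted to $\Lambda_n$ hits $Q$ with probability at least $1-\alpha$. Other tokens are translates of these.

By \eqref{slow}, the process hits $\partial\Lambda_{r_0}$ but not $\partial\Lambda_n$ with probability at most $((2M)^\eta-1)\pi(n)$. So for small $\eta$, with probability at least $\pi(n)/2$, the seed $S_0$ leads to $\partial\Lambda_n$ with conditional probability at least $1-\alpha^\nu$. By the square-root trick it is then a token. By symmetry, for every facet $Q'$,
\begin{equation}\label{type}
\pp(S_0\text{ is a token of type }Q')\ge\pi(n)/2\nu.
\end{equation}

Fix $Q'$, and let $\kU_0$ be the set of tokens of type $Q'$ centred at $0$. For $1\le k\le k^*$, let $\kU_k$ be the set of seeds in $\Lambda_{r_k}$ from which $S_{k-1}\in\kU_{k-1}$ with probability at least $q_k$. The strong Markov property gives
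\[
\pp(S_{k-1}\in\kU_{k-1})\le\pp(S_k\in\kU_k)+q_k\,\pi(r_k).
\]
For large $M$, we have $\sum_{k\ge1}q_k(2N_k)^\eta<1/2\nu$. With \eqref{slow} and \eqref{type}, this yields $\pp(S_{k^*}\in\kU_{k^*})>0$. In other words, \emph{the single site $0$ belongs to $\kU_{k^*}$}.

Now start from a token of type $Q$ centred at $0$. Let $H$ be the event that the process restricted to $\Lambda_n$ hits $Q$. A \emph{layer} of width $w$ is a set $\{x\in\Lambda_n:a\le\mathrm{dist}(x,Q)<a+w\}$, with $a\ge0$ and $a+w\le n/2$. On $H$, every layer is visited. We claim the following for $0\le k\le k^*$.
\begin{itemize}
\item[(P$_k$)] For each layer of width $r_{k-1}$, there is a stopping time at which the process restricted to $\Lambda_{2n}$ contains a member of $\kU_k$ translated by a point of the layer. The probability that $H$ occurs and this time is infinite is at most $1/N_k$.
\end{itemize}
For $k=k^*$, we take the first visit to the layer.

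Assume (P$_{k+1}$). A layer of width $r_{k-1}$ contains $j=\lf N_k^{1/2}/10\rf$ layers of width $r_k$ whose $r_k$-neighbourhoods are disjoint. In each of them, we wait for the seed given by (P$_{k+1}$), and let it evolve in the box of radius $r_k$ around its centre. This produces a translate of a member of $\kU_k$ with conditional probability at least $q_{k+1}$. These are trials in disjoint sets. By Lemma \ref{trial}, the probability that $H$ occurs and none of them succeeds is at most
\[
\frac{j}{N_{k+1}}+(1-q_{k+1})^j\le N_k^{-3/2}+\exp\big(-N_k^{2/5}\big)\le\frac1{N_k}.
\]
This proves (P$_k$).

We apply (P$_0$) with $a=0$. It shows that a token of type $Q$ produces, with probability at least $1-\alpha-1/M$, a token of any prescribed type $Q'$, whose centre is shifted by a vector within distance $n/\sqrt M$ of $Q$. After one move of arbitrary type, we can therefore follow the rule of Lemma \ref{steer} towards each neighbouring block. So (T) holds as soon as $4(60d+1)(\alpha+1/M)\le\alpha_0$ and $\sqrt M\ge2d$. The last assertion of the lemma is \eqref{type}.
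\end{proof}

\section{Proof of Theorem \ref{main}}

Let $N$ be large, take $J$ and $g$ as in Lemma \ref{arm}, and set
\[
\ell=\big\lceil\big((d+1)\rho^{-1}\log N\big)^{1/d}\big\rceil,\qquad\eps=(g/2\ell)^{C_1\ell}.
\]
Since $d\ge2$,
\[
\log(1/\eps)=O\big((\log N)^{1/d}\log\log N\big)=o(\log N).
\]
So Lemma \ref{arm} gives $\pi(N)>N^{-\eta/2}$ at $\lambda=\lambda_c$. The event of hitting $\partial\Lambda_N$ is an increasing union of events depending on bounded space-time regions. Hence the same strict inequality holds for some $\lambda<\lambda_c$, which we fix.

By Lemma \ref{tok}, the process with bridges has a token system at a scale $n\in[\sqrt N,N]$, and the origin produces a token with positive probability. By Lemmas \ref{key} and \ref{block}, this process restricted to $\kG_\ell$ infects infinitely many sites with positive probability. By Lemma \ref{comp}, the process with marks survives at rate $\lambda$. Thus $\lambda_c(\rho,\delta)\le\lambda<\lambda_c$. \hfill$\square$

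\section{Some extensions}

\subsection{Brochette percolation}
We now prove Theorem \ref{broch}. Here $D=d+1$, and we may assume that $p<1$. The vertical edges above marked sites are called \emph{reinforced}.

We keep the key subgraph, but a cluster cannot be restarted as an infection can. Instead we use sprinkling, as in \cite{GM}. Each step will need only a bounded number of sprinkled edges, so it is unlikely that they all fall in gaps of the environment.

Let $\ell_1,\ell_2,\ell$ be integers, each dividing the next. Let $G$ be the graph induced by $\kG_\ell\times\Z$. For an edge $e$ of $G$, let $\ell(e)$ be the least $m\in\{\ell_1,\ell_2,\ell\}$ such that an end of $e$ lies above $\kG_m$.

\begin{lem}\label{compb}
There is $a=a(d,p)>0$ such that the following holds for any set of marks. Suppose that percolation on $G$ with parameters $p_c+a^{\ell(e)}$ has an infinite cluster with positive probability. Then so does brochette percolation with $q=p_c-a^\ell$.
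\end{lem}
\begin{proof}
Let $V$ be the product of a finite union of cubes of $\kG_\ell$ and a vertical interval. Let $E$ be the event that a fixed vertex $o$ is joined to $G\setminus V$. Changing the parameters of the edges that leave $V$ changes $\pp(E)$ by a bounded factor. On the edges inside $V$, we interpolate linearly from the first model to the second.

Each such edge $e$ which is not reinforced lies on a cycle in $V$ of length at most $C\ell(e)$ that contains a reinforced edge $f$. Indeed, take a horizontal path ending above a marked site, its copy one unit higher or lower, and the two vertical edges joining them.

Suppose that $e$ is pivotal, and take a self-avoiding path realizing $E$ when $e$ is open. Let $u\neq v$ be its first and last vertices on the cycle. Close all edges touching the cycle, except those by which the path arrives at $u$ and leaves $v$. Then open the arc from $u$ to $v$ that contains $f$. Now $f$ is pivotal, so
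\[
\pp(e\text{ is pivotal})\le C^{\ell(e)}\,\pp(f\text{ is pivotal}).
\]
Each $f$ serves at most $Cm^d$ edges with $\ell(e)=m$, and their parameters decrease at speed at most $2a^m$. The parameter of $f$ increases at speed at least $(p-p_c)/2$. For small $a$, Russo's formula shows that $\pp(E)$ is nondecreasing. We conclude by letting $V$ grow.
\end{proof}

Let $L=L(d)$ be a large integer. The marked set contains $2L+1$ independent Bernoulli sets of density $\rho'=\rho/(2L+1)$. We use the first one to choose good blocks, and the others to define $L$ \emph{sprinklings} of each of two kinds $i=1,2$.

In a sprinkling of kind $i$, an $\ell_i$-cube is active if it contains a site of the corresponding Bernoulli set. The edges whose lexicographically first end lies above an active cube are opened independently with probability $\gamma_i=a^{\ell_i}/(2L+1)$. Given $\alpha_i>0$, choose $\ell_i$ and then $k_i$ such that
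\[
(1-\rho')^{\ell_i^d}\le\alpha_i\qquad\text{and}\qquad e^{-\gamma_ik_i/2}\le\alpha_i.
\]
By Markov's inequality, at least half of any given finite set of edges lies above active cubes with probability at least $1-2\alpha_i$. Hence
\begin{equation}\label{spr}
\pp(\text{the sprinkling opens none of $k_i$ given edges})\le3\alpha_i.
\end{equation}
We take, in this order,
\[
\alpha_1=\frac1{2400D},\qquad\kappa=\alpha_1\Big(\frac{1-p_c}2\Big)^{k_1},\qquad\alpha_2=\frac\kappa6.
\]
These choices do not depend on the large parameter $N$. Let $\ell$ be the least multiple of $\ell_2$ with $\rho'\ell^d\ge(d+1)\log N$.

Let $\omega$ be an independent Bernoulli percolation on $\Z^D$ with parameter $p_0=p_c+a^\ell/(2L+1)$. Given the Bernoulli sets, the union of $\omega$ and all the sprinklings is dominated on $G$ by the first model of Lemma \ref{compb}.

Let $\pi(m)$ now be the probability that $\omega$ joins $0$ to $\partial\Lambda_m$. The mean-field bound \cite{DT} states that $0$ is in an infinite cluster with probability at least $p_0-p_c$. Since $d\ge2$, this gives $\pi(N)\ge N^{-o(1)}$. For any fixed $\eta$ and large $N$, Lemma \ref{reg} therefore provides a regular scale $n_*\in[\sqrt N,N]$. We put $n=\lf n_*/2\rf$.

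\begin{lem}\label{curve}
There are $M\ge4D^2$ and $\eta>0$ such that the following holds for large $N$. Let $A$ be a connected set containing $x$ and a point at distance at least $n/\sqrt M$ from $x$. Let $Q$ be a facet of $\Lambda_n$, and $T$ the $n/\sqrt M$-neighbourhood of $x+Q$. Then with probability at least $1-\kappa$, the union of $\omega$ and one sprinkling of kind $2$ joins $A$ to $T$ in $x+\Lambda_{2n}$.
\end{lem}
\begin{proof}
Put $r=\lf n/M\rf$ and $\beta=\kappa/32\nu^2$. Let $y_1,\dots,y_r$ be points with $\|y_i-y_j\|\ge|i-j|$. Let $A_i$ be events of probability at least $\sigma\pi(n_*)$, such that on $A_i$ the point $y_i$ is joined to distance $r$. Using disjoint boxes of radius $\lf|i-j|/3\rf$ and Lemma \ref{reg}, we get for all $i,j$
\[
\pp(A_i\cap A_j)\le\pi(n_*)^2\Big(\frac{Cn}{1+|i-j|}\Big)^{2\eta}.
\]
The second moment method then gives
\begin{equation}\label{sm}
\pp\Big(\bigcup_iA_i\Big)\ge\sigma^2(1-2\eta)(CM)^{-2\eta}.
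\end{equation}
Given $M$, we choose $\eta$ such that $(1-2\eta)(CM)^{-2\eta}\ge1-\beta^\nu$.

Consider a connected subset of $y+\Lambda_r$ which contains $y$ and meets $y+\partial\Lambda_r$. It has a point $y_i$ at each distance $i\le r$ from $y$. Apply \eqref{sm} with $\sigma=1$, where $A_i$ is the event that $y_i$ is joined to distance $n_*$. It shows that the set is joined to $y+\partial\Lambda_n$ with probability at least $1-\beta^\nu$. By the square-root trick, for some facet $Q'$ it is joined to $y+Q'$ in $y+\Lambda_n$ with probability at least $1-\beta$. We then say that the set has type $Q'$.

We say that $y$ has type $Q$ if its cluster in $y+\Lambda_r$ is a set of type $Q$. By symmetry, this has probability at least $\pi(r)/\nu\ge\pi(n_*)/\nu$.

The set $A$ has a point at each distance $i\le n/\sqrt M$ from $x$. From these we form $j\ge\sqrt M/5$ groups of $r$ consecutive points, with disjoint $r$-neighbourhoods. By \eqref{sm}, each group contains a point of type $Q$ with probability at least $1/2\nu^2$, independently of the other groups.

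Let $K$ be the set of vertices joined to $T$ by $\omega$ in $x+\Lambda_{2n}$. Given $K$, the edges with no end in $K$ are still i.i.d. So there is a configuration $\tilde\omega$ with the law of $\omega$, independent of $K$, which agrees with $\omega$ on these edges. Call a group successful if the $\tilde\omega$-cluster in $y+\Lambda_r$ of one of its points $y$ meets $K$.

For large $M$, with probability at least $1-\kappa/4$, at least $j/4\nu^2$ groups contain a point of type $Q$ for $\tilde\omega$. A set of type $Q$ misses $K$ with probability at most $\beta$. So with probability at least $1-\kappa/4$, at most $j/8\nu^2$ of these groups are unsuccessful. Taking $M$ large, we thus have $k_2$ successful groups with probability at least $1-\kappa/2$.

If $A$ meets $K$, there is nothing to prove. Otherwise each successful group gives a path from $A$ to $K$ which is $\omega$-open except for its last edge. These last edges are distinct. By \eqref{spr}, the sprinkling opens one of them with probability at least $1-\kappa/2$.
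\end{proof}

\noindent\emph{Proof of Theorem \ref{broch}.}
We explore a finite connected set $A$ in the union of $\omega$ and the sprinklings. Initially $A$ is a segment of length $n$ starting from $0$, which we condition to be $\omega$-open.

A \emph{step} is given by a point $x\in A$ and a facet $Q$, and it uses one sprinkling of each kind. We reveal these two sprinklings in $x+\Lambda_{2n}$. We then add to $A$ all the vertices joined to it in this box by them and by $\omega$. The step succeeds if $A$ now meets the set $T$ of Lemma \ref{curve}. Throughout the exploration, the $\omega$-states of the edges with no end in $A$ are i.i.d.\ given the past.

Suppose that the two sprinklings have not been used before above the cubes under $x+\Lambda_{2n}$. We claim that the step then succeeds with conditional probability at least $1-4\alpha_1$. We may assume that $A\cap T=\varnothing$. Let $U$ be the set of edges in the box from $A$ to vertices that are joined to $T$ in $(x+\Lambda_{2n})\setminus A$, by $\omega$ and the sprinkling of kind $2$. Its conditional law given the past is its law in a fresh configuration.

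In a fresh configuration, $A$ is not joined to $T$ if all edges of $U$ are closed. Given $U$, this has probability at least $((1-p_c)/2)^{|U|}$, provided that $a$ is small. So Lemma \ref{curve} yields
\[
\Big(\frac{1-p_c}2\Big)^{k_1}\pp(|U|<k_1)\le\kappa,
\]
that is, $\pp(|U|<k_1)\le\alpha_1$. The claim follows from \eqref{spr}, applied to the sprinkling of kind $1$.

We now explore $\Z^2$ from the origin, examining each edge at most once. To examine an edge $\{z,z'\}$ such that $z$ has been reached, we start from a point of $A\cap B_z$ and steer towards $B_{z'}$ as in Lemma \ref{steer}. This takes at most $60D$ steps, all inside $B_z^+$. Since $d\ge2$, the plane $\Z^2$ is horizontal, so each cube lies under a bounded number of steps. For large $L$, we can thus assign the sprinklings in advance so that none is used twice above the same cube. Each examination then succeeds with conditional probability at least $1-240D\alpha_1=0.9$.

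We examine only the edges $\{z,z'\}$ such that all $\ell$-cubes under $B_z^+\cup B_{z'}^+$ contain a site of the first Bernoulli set. This keeps the exploration inside $G$. As in Lemma \ref{key}, these edges form a finitely dependent family whose density tends to $1$, with a range that does not depend on $N$. By \cite{LSS}, for large $N$ they dominate Bernoulli percolation with parameter $0.9$.

The set of reached sites therefore dominates the cluster of the origin in bond percolation on $\Z^2$ with parameter $0.81>1/2$. So $A$ becomes infinite with positive probability. By Lemma \ref{compb}, brochette percolation with $q=p_c-a^\ell$ has an infinite cluster with positive probability. By ergodicity, it has one almost surely. \hfill$\square$

\subsection{Other environments}
By monotonicity, Theorem \ref{main} holds for any i.i.d.\ recovery rates in $[0,1]$ which are not almost surely equal to $1$. It also holds for any deterministic set of marks with bounded gaps, for instance a periodic one. In that case we fix $\ell$ such that $\kG_\ell=\Z^d$, and the rest of the proof is unchanged.

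The method does not cover random marks when $d=1$. The largest gap in an interval of length $N$ is then of order $\log N$, and Lemma \ref{comp} no longer gives $\eps=N^{-o(1)}$. We leave this case of Theorem \ref{main} open.

\end{document}
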